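\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Strict comparison for the flow constant]{Strict comparison for the flow constant of first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal flows on $\Z^d$ with i.i.d.~nonnegative capacities of finite mean.
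The flow constant is the asymptotic maximal flow per unit area, or equivalently the zero-temperature surface tension of the random-bond Ising ferromagnet.
We prove the van den Berg--Kesten strict inequality for this constant in every dimension.
Namely, replacing the law of the capacities by a strictly more variable one lowers the flow constant in all directions, unless the constant already equals the deterministic lower bound in some direction.
The main step is to show that minimal cutsets cross cubes of nearly constant, prescribed capacity at a positive rate per unit area.
\end{abstract}

\maketitle

\section{Introduction}
Give the edges of $\Z^d$ independent random capacities.
The largest amount of fluid that can cross a unit area of this network is asymptotically deterministic, and is called the flow constant.
It is the analogue of the time constant of first passage percolation in which paths are replaced by hypersurfaces.
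For the time constant, van den Berg and Kesten~\cite{vdBK} proved strict monotonicity in the law of the weights.
We establish the corresponding result for the flow constant, under a condition that is both necessary and sufficient.

\subsection{The model}
Let $d\geq2$, and let $\tau=(\tau_e)$ be i.i.d.~random variables indexed by the nearest-neighbor edges of $\Z^d$, with distribution function $F$.
\emph{All laws in this paper are carried by $[0,\infty)$ and have finite mean.}
We put $a_F:=\min\supp F$.

For a real function $u$ and an edge $e=\{y,y'\}$, write $|\nabla u(e)|:=|u(y)-u(y')|$.
A $\{0,1\}$-valued function $u$ \emph{cuts} $e$ if $|\nabla u(e)|=1$.
For $A\subset\Z^d$, set
\[
	\cE_\tau(u;A):=\sum_{e\subset A}\tau_e|\nabla u(e)|,\qquad
	\Per(u;A):=\sum_{e\subset A}|\nabla u(e)|.
\]
Given a Euclidean unit vector $v$, an orthonormal basis $v^1,\dots,v^{d-1}$ of $v^\perp$ and $L\in\N$, consider the cylinder
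\[
	V_n:=\{y\in\Z^d:|y\cdot v|\leq Ln,\ |y\cdot v^i|\leq n/2\text{ for all }i\}.
\]
Let $\partial V_n$ be the set of its sites with a neighbor outside $V_n$, and let $\partial^\pm V_n:=\{y\in\partial V_n:\pm y\cdot v>0\}$.
A function $u:V_n\to\{0,1\}$ is \emph{admissible} if $u=0$ on $\partial^-V_n$ and $u=1$ on $\partial^+V_n$.
We abbreviate $\cE_\tau(u):=\cE_\tau(u;V_n)$.
By the max-flow min-cut theorem, the maximal flow from $\partial^-V_n$ to $\partial^+V_n$ equals
\[
	T_n(\tau):=\min\{\cE_\tau(u):u\text{ is admissible}\}.
\]
An admissible function attaining this value is a \emph{minimizer}, and the edges it cuts form a minimal cutset.
The minimum is unchanged if $[0,1]$-valued functions are allowed, because of the coarea formula
\begin{equation}\label{eq:coarea}
	\cE_\tau(u;A)=\int_\R\cE_\tau(\1{\{u>s\}};A)\,ds.
\end{equation}

The next proposition collects the known facts that we use.
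Here $p_c$ is the critical probability of bond percolation on $\Z^d$.
Part~(1) goes back to Kesten~\cite{Kes}, and was proved in this form by Rossignol and Th\'eret~\cite{RT10}.
For part~(2), see \cite{CC,Zha00,RT10}.
Part~(3) is Zhang's estimate~\cite{Zha18} in the version of \cite[Section~4]{RT10}; when $a_F>0$ it is immediate from part~(1).

\begin{prop}\label{prop:known}
The following statements hold.
\begin{enumerate}
\item $T_n(\tau)/n^{d-1}$ converges in $L^1$ to a constant $\nu_F(v)$, the \emph{flow constant}, which depends neither on $L$ nor on the basis.
The homogeneous extension of $\nu_F$ to $\R^d$ is a seminorm.
\item $\nu_F$ is a norm if $F(0)<1-p_c$, and vanishes identically otherwise.
\item If $F(0)<1-p_c$, there is $C_0=C_0(d,F)$ such that for every $v$ and $L$, with probability tending to one as $n\to\infty$, some minimizer cuts at most $C_0n^{d-1}$ edges.
\end{enumerate}
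\end{prop}

When all capacities are $1$, counting lattice lines shows that the flow constant is $\|v\|_1$.
Since $T_n$ is superadditive in $\tau$, we get
\begin{equation}\label{eq:lower}
	\nu_F(v)\geq a\|v\|_1+\nu_{F(a+\cdot)}(v),\qquad 0\leq a\leq a_F.
\end{equation}
We call $F$ \emph{useful} if $\nu_F(v)>a_F\|v\|_1$ for all $v\neq0$.
The word is borrowed from \cite{vdBK}.
By \eqref{eq:lower}, $F$ is useful whenever $F(a_F)<1-p_c$.

\subsection{Main results}
Define
\[
	\Phi_F(s):=\int\min\{t,s\}\,dF(t)=\int_0^s(1-F(t))\,dt,\qquad s\geq0.
\]
We say that $G$ is \emph{strictly more variable} than $F$, and write $G\prec F$, if $\Phi_G\leq\Phi_F$ and $G\neq F$.
The inequality $\Phi_G\leq\Phi_F$ is the increasing concave order used in \cite{vdBK}.
In particular, $G\prec F$ holds if $F\leq G$ and $F\neq G$, and also if $G$ is a nontrivial mean-preserving spread of $F$.
It always implies $a_G\leq a_F$.

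\begin{thm}\label{thm:main}
Suppose that $G\prec F$.
Then the following are equivalent:
\begin{enumerate}
\item[(a)] There is $c>0$ such that $\nu_F(v)-\nu_G(v)\geq c\|v\|_1$ for all $v\in\R^d$.
\item[(b)] $\nu_F(v)>a_G\|v\|_1$ for all $v\in\R^d\setminus\{0\}$.
\end{enumerate}
\end{thm}

The proof rests on a statement about the environment seen by a minimal cutset.
Put $\Lambda_r:=[-r,r]^d\cap\Z^d$.
A site $y$ is \emph{$(x,\epsilon,k)$-flat} if $y+\Lambda_k\subset V_n\setminus\partial V_n$ and $|\tau_e-x|\leq\epsilon$ for all edges $e\subset y+\Lambda_k$.

\begin{thm}\label{thm:flat}
Suppose that $F$ is useful.
Let $x\in\supp F$ with $x>a_F$, let $\epsilon>0$ and $k\in\N$, and let $v$ be a unit vector.
Denote by $Y_n$ the minimum, over all minimizers $u$, of the number of $(x,\epsilon,k)$-flat sites incident to an edge cut by $u$.
Then, for some $L\in\N$,
\[
	\liminf_{n\to\infty}\frac{\E[Y_n]}{n^{d-1}}>0.
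\]
\end{thm}

The \emph{Wulff crystal} of $F$ is $\mathcal{W}_F:=\{J\in\R^d:J\cdot v\leq\nu_F(v)\text{ for all }v\}$.
Theorem~\ref{thm:main} has the following consequence, whose hypothesis is easy to check.

\begin{cor}\label{cor:wulff}
Suppose that $G\prec F$ and $F(a_G)<1-p_c$.
Then there is $c\in(0,1)$ such that $\nu_G\leq(1-c)\nu_F$ and $\mathcal{W}_G\subset(1-c)\mathcal{W}_F$.
\end{cor}

The condition $F(a_G)<1-p_c$ holds automatically if $F$ is continuous or if $a_G<a_F$.
When $a_G=0$, it says only that $\nu_F$ does not vanish.
The conclusion passes to any quantity given by an infimum of surface integrals of $\nu_F$, such as the limiting maximal flow through a domain found by Cerf and Th\'eret~\cite{CT11}.

We now compare these results with earlier work.
Van den Berg and Kesten~\cite{vdBK} proved that the time constant of $\Z^d$ decreases strictly when a useful law is made more variable.
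Marchand~\cite{Mar} treated planar laws that are not useful.
The underlying resampling argument was developed into pattern theorems for geodesics by Andjel and Vares~\cite{AV} and Jacquet~\cite{Jac}, and was carried to other graphs by Gorski~\cite{Gor}.
Kubota~\cite{Kub} proved strict comparison, under stochastic domination, for the Lyapunov exponents of the random walk in a random potential.
All these results concern paths.
For $d=2$ a cutset is a dual path, and Theorem~\ref{thm:main} follows from \cite{vdBK,Mar}.

For $d\geq3$, it is known when the flow constant is positive and that it is continuous in the law~\cite{RT18}.
Its role as a surface tension is studied in \cite{Wou}.
To our knowledge, strict comparison was open even under stochastic domination, apart from cases that follow by scaling or thinning the capacities.

Our starting point is the scheme of \cite{Kub}.
One couples the two laws so that a definite gap is available locally, declares a box white when the gap can be exploited in it, and uses a lattice animal estimate to show that many white boxes must be crossed.
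A random walk can be led to a favorable site in a white box at bounded cost, but a minimal cutset cannot.
We therefore resample the box, as in \cite{vdBK}.
This raises a difficulty specific to hypersurfaces: the new cutset may spread along the boundary of the resampled region, with a rough trace, instead of entering it.
The arrangement of capacities in Subsection~\ref{subsect:trap} is designed to exclude this.
We also use two standard tools from homogenization, calibrating flows and compactness in $BV$; compare \cite{ChT,BP,CT14}.

\subsection{Organization of the paper}
Section~\ref{sect:pre} reduces the comparison of $F$ and $G$ to the addition of a symmetric noise to the capacities near one value $x>a_F$.
It also constructs stationary flows with prescribed mean.

In Section~\ref{sect:flat} we prove Theorem~\ref{thm:flat}.
In a white box, lowering the capacities to $a_F$ saves an amount proportional to the area for every cutset that crosses the box.
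We then surround the lowered core by a shell of capacity $x$ and a second shell of high capacity.
The core attracts the cutset, which is thereby forced through the first shell.

Section~\ref{sect:strict} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:wulff}.
The point is that a cutset crossing a large cube of constant capacity can be improved once noise is added.
Section~\ref{sect:discussion} discusses condition~(b).

Throughout, $\be_1,\dots,\be_d$ are the coordinate vectors, $\nabla_iu(y):=u(y+\be_i)-u(y)$, and $S_r:=\{y\in\Z^d:\|y\|_\infty=r\}$.
Unless stated otherwise, $C$ is a constant depending only on $d$, which may change from line to line.

\section{Preliminary}\label{sect:pre}
Let $(\zeta_e)$ be independent uniform signs, independent of $\tau$.
For $0<\eta<x/2$, define
\begin{equation}\label{eq:noise}
	\tilde\tau_e:=\tau_e+\eta\,\zeta_e\1{\{|\tau_e-x|<\eta\}}.
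\end{equation}

\begin{lem}\label{lem:coupling}
The following statements hold.
\begin{enumerate}
\item If $\Phi_G\leq\Phi_F$, then $\nu_G\leq\nu_F$.
\item If $G\prec F$ and $a_G=a_F$, there are $x\in\supp F$ with $x>a_F$ and $\eta\in(0,x/2)$ such that the law $H$ of $\tilde\tau_e$ satisfies $\Phi_G\leq\Phi_H$.
\end{enumerate}
\end{lem}
\begin{proof}
As a function of a single capacity, $T_n$ has the form $\mathrm{const}+\min\{\tau_e,s\}$, where $s\in[0,\infty]$ depends on the other capacities.
Changing the law from $F$ to $G$ one edge at a time gives part~(1).

For part~(2), note that $\Phi_G=\Phi_F$ on $[0,a_F]$.
Let $(s_1,s_2)$, with $s_1\geq a_F$, be a component of the nonempty open set $\{\Phi_G<\Phi_F\}$.
Suppose that $F$ gives it no mass.
If $s_2<\infty$, then on $[s_1,s_2]$ the function $\Phi_F$ is affine and $\Phi_G$ is concave with the same endpoint values.
If $s_2=\infty$, then on $[s_1,\infty)$ the function $\Phi_F$ is constant and $\Phi_G$ is nondecreasing with the same initial value.
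Both cases contradict $\Phi_G<\Phi_F$.
Hence we can choose $x\in\supp F\cap(s_1,s_2)$.

Take $\eta\in(0,x/2)$ so small that $\Phi_G+\eta\leq\Phi_F$ on $I:=[x-2\eta,x+2\eta]$.
We have $\Phi_H\geq\Phi_F-\eta$ everywhere.
For $s\notin I$, the function $\min\{\cdot,s\}$ is affine on $I$, so $\Phi_H(s)=\Phi_F(s)$.
\end{proof}

Let $\vartheta_y$ be the shift of the environment by $y$, and write $\tau_i(y):=\tau_{\{y,y+\be_i\}}$.

\begin{lem}\label{lem:flow}
For every $J\in\mathcal{W}_F$, there are measurable functions $\theta_1,\dots,\theta_d$ of $\tau$ with $\E[\theta_i]=J_i$ such that the fields $\theta_i(y):=\theta_i\circ\vartheta_y$ almost surely satisfy
\[
	|\theta_i(y)|\leq\tau_i(y),\qquad
	\sum_{i=1}^d\bigl(\theta_i(y)-\theta_i(y-\be_i)\bigr)=0,\qquad y\in\Z^d.
\]
\end{lem}
\begin{proof}
For a bounded measurable $\R^d$-valued function $f$ of $\tau$, put $\|f\|:=\sum_i\E[\tau_i(0)|f_i|]$.
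For a bounded measurable real function $\phi$, put $D\phi:=(\phi\circ\vartheta_{\be_i}-\phi)_{i\leq d}$.
We first check that
\begin{equation}\label{eq:cell}
	\nu_F(v)\leq\|v+D\phi\|,\qquad v\in\R^d.
\end{equation}
By homogeneity we may assume that $v$ is a unit vector.
Fix $r>0$ and let $U(y):=y\cdot v+\phi\circ\vartheta_y$.
For $s\in[0,r]$, the function $\1{\{U>s\}}$ becomes admissible after a change on a deterministic set of $O(n^{d-2})$ boundary sites.
The edges it cuts lie within distance $\|\phi\|_\infty+1$ of the slab $\{0\leq y\cdot v\leq r\}$.
Integrating over $s$ gives
\[
	r\,\E[T_n]\leq(r+C')(n+C')^{d-1}\|v+D\phi\|+O(n^{d-2}),
\]
with $C'$ depending only on $d$ and $\phi$.
Letting $n\to\infty$ and then $r\to\infty$ proves \eqref{eq:cell}.

Since $\E[D\phi]=0$, the linear functional $v+D\phi\mapsto J\cdot v$ is well defined.
By \eqref{eq:cell} it is dominated by $\|\cdot\|$.
The Hahn--Banach theorem and $L^1$--$L^\infty$ duality extend it to a functional $f\mapsto\sum_i\E[\theta_if_i]$ with $|\theta_i|\leq\tau_i(0)$.
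Testing with constants gives the mean of $\theta$, and testing with $D\phi$ gives the conservation law.
\end{proof}

\section{Flat cubes on minimal cutsets}\label{sect:flat}
In this section we prove Theorem~\ref{thm:flat}.
Fix a useful $F$, together with $x$, $\epsilon$, $k$ and $v$ as in the theorem, and write $a:=a_F$.
Since $\nu_F\not\equiv0$, Proposition~\ref{prop:known}-(3) applies.
By compactness, there is $\delta>0$ with $\nu_F\geq(a+\delta)\|\cdot\|_1$.
Thus $(a+\delta)\sigma\in\mathcal{W}_F$ for every $\sigma\in\{-1,1\}^d$, and we let $\theta^\sigma$ be the corresponding flow from Lemma~\ref{lem:flow}.

Put $\rho:=3^{-d}/2$ and $M:=12d\cdot9^d(8d)^{d-1}C_0$.
For $N\in\N$, a $\{0,1\}$-valued function $u$ is \emph{balanced} at $z\in\Z^d$ if
\[
	\Per(u;Nz+\Lambda_{4N})\leq MN^{d-1}
\]
and the average of $u$ over $Nz+\Lambda_N$ lies in $[\rho,1-\rho]$.

\subsection{White boxes}
The first lemma quantifies the saving obtained by lowering the capacities in a box to $a$.

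\begin{lem}\label{lem:gain}
There is $\delta_1>0$ such that, with probability tending to one as $N\to\infty$, the following holds.
For every $u$ balanced at $0$, there is a $[0,1]$-valued function $u^*$, equal to $u$ outside $\Lambda_{2N}$, with
\[
	a\Per(u^*;\Lambda_{3N})\leq\cE_\tau(u;\Lambda_{3N})-\delta_1N^{d-1}.
\]
\end{lem}
\begin{proof}
For a function $f$ of bounded variation, write $|Df|_1:=\sum_i|D_if|$.
By the relative isoperimetric inequality~\cite{AFP}, there is $c_0>0$ such that $|Df|_1((-1,1)^d)\geq c_0$ whenever $f$ is $\{0,1\}$-valued with average over $(-1,1)^d$ in $[\rho,1-\rho]$.
Set $\delta_1:=\delta c_0/2$ and $O:=(-3,3)^d$.

Almost surely, the functions $\theta_i^\sigma(\lfloor N\cdot\rfloor)$ are uniformly integrable on $O$, by the law of large numbers for $(\tau_e-K)^+$, $K\in\N$.
By the ergodic theorem, they almost surely converge weakly in $L^1(O)$ to $(a+\delta)\sigma_i$.
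Fix an environment with these properties and with all $\tau_e\geq a$.
We show that the conclusion holds for all large $N$.

Suppose that there is a counterexample $u_N$ for infinitely many $N$.
Then $\cE_\tau(u_N;\Lambda_{3N})\leq(aM+\delta_1)N^{d-1}$, since otherwise $u^*=u_N$ would do.
Along a subsequence, the measures
\[
	\mu_N:=N^{1-d}\sum_{y\in NO\cap\Z^d}\sum_i\tau_i(y)|\nabla_iu_N(y)|\,\delta_{y/N}
\]
converge vaguely on $O$ to a measure $\mu$.
By compactness in $BV$, we may also assume that $u_N(\lfloor N\cdot\rfloor)$ converges in $L^1(O)$ to a $\{0,1\}$-valued $f\in BV(O)$.
The average of $f$ over $(-1,1)^d$ lies in $[\rho,1-\rho]$.

Let $0\leq\phi\in C_c^\infty(O)$ and $\phi_N:=\phi(\cdot/N)$.
Summation by parts and the conservation law give
\begin{align*}
	\int\phi\,d\mu_N
	&\geq N^{1-d}\sum_{y,i}\phi_N(y)\theta_i^\sigma(y)\nabla_iu_N(y)\\
	&=-N^{1-d}\sum_{y,i}u_N(y+\be_i)\theta_i^\sigma(y)\nabla_i\phi_N(y).
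\end{align*}
The last expression tends to $-(a+\delta)\sum_i\sigma_i\int f\,\partial_i\phi$.
Hence $\mu\geq(a+\delta)\sum_i\sigma_iD_if$ for every $\sigma$, and therefore $\mu\geq(a+\delta)|Df|_1$.

Take a smooth $\psi:\R^d\to[0,1]$, supported in $(-2,2)^d$ and equal to $1$ on $[-1,1]^d$.
Let $g$ be a mollification of $f$, and set $\psi_N:=\psi(\cdot/N)$, $g_N:=g(\cdot/N)$ and $u_N^*:=(1-\psi_N)u_N+\psi_Ng_N$.
Then
\begin{equation}\label{eq:leibniz}
	\nabla_iu_N^*=(1-\psi_N)\nabla_iu_N+\psi_N\nabla_ig_N+(\nabla_i\psi_N)\,(g_N-u_N)(\cdot+\be_i).
\end{equation}
Using $a\leq\tau_e$ in the first term, we obtain
\begin{align*}
	&\limsup_{N}N^{1-d}\bigl(a\Per(u_N^*;\Lambda_{3N})-\cE_\tau(u_N;\Lambda_{3N})\bigr)\\
	&\qquad\leq a\int\psi\,d|Dg|_1+a\int\|\nabla\psi\|_1\,|g-f|-\int\psi\,d\mu.
\end{align*}
As the radius of mollification tends to zero, the upper limit of the right side is at most $-\delta\int\psi\,d|Df|_1\leq-2\delta_1$.
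This contradicts the choice of $u_N$.
\end{proof}

We next fix the parameters for the resampling.
The \emph{level} of an edge $\{y,y'\}$ is $\max\{\|y\|_\infty,\|y'\|_\infty\}$.
The edge is \emph{tangential} if the two norms agree, and \emph{radial} otherwise.
Let $A=A(d)$ be such that each level $j\leq4N$ has at most $AN^{d-1}$ edges.
Put $t:=2k+1$.
Choose successively $K>0$, an integer $h\geq2$, and $b\in\supp F$ with $b\geq x$, so that
\begin{equation}\label{eq:param}
\begin{gathered}
	A\,\E[(\tau_e-K)^+]<\frac{\delta_1}{8},\qquad
	\frac{KA(t+1)x}{(x-a)(h-1)}<\frac{\delta_1}{8},\\
	Ah\,\E[(\tau_e-b)^+]<\frac{\delta_1}{8}.
\end{gathered}
\end{equation}
If the support of $F$ is bounded, we can take $b$ to be its maximum.

A \emph{radius} is an integer $r\in[3N,4N-t-h]$, and we always write $R:=r+t+h$.
We call $r$ \emph{light} if each of the following sums is at most $\delta_1N^{d-1}/8$:
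\begin{enumerate}
\item the sum of $(\tau_e-K)^+$ over the edges of level $j$, for every $j\in(r+t,R]$;
\item the sum of $(\tau_e-b)^+$ over all edges with level in $(r+t,R]$.
\end{enumerate}
The site $0$ is \emph{white} if the conclusion of Lemma~\ref{lem:gain} holds and at least $N/2$ radii are light.
Whiteness of $z\in\Z^d$ is defined by translating by $Nz$, and depends only on the capacities in $Nz+\Lambda_{4N}$.

By \eqref{eq:param} and the weak law of large numbers, the probability that $r$ is light tends to one, uniformly in $r$.
Markov's inequality and Lemma~\ref{lem:gain} then give
\begin{equation}\label{eq:white}
	\lim_{N\to\infty}\P(0\text{ is white})=1.
\end{equation}

\subsection{Minimal cutsets cross many white boxes}
Call $z\in\Z^d$ \emph{interior} if $Nz+\Lambda_{4N}\subset V_n\setminus\partial V_n$.
Set $m:=\lfloor n/(4dN)\rfloor$.

\begin{prop}\label{prop:many}
There is $L\in\N$ with the following property.
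If $N$ is large enough, then for all large $n$, with probability at least $1/2$, some minimizer is balanced at $m^{d-1}/(12d)$ or more white interior sites.
\end{prop}
\begin{proof}
With probability tending to one, there is a minimizer $u$ that cuts at most $C_0n^{d-1}$ edges.
Let $U(z):=1$ if the average of $u$ over $Nz+[0,N)^d$ is at least $1/2$, and $U(z):=0$ otherwise.

\smallskip\noindent\emph{Step 1: a cube containing both values.}
Let $u_0(y):=\1{\{y\cdot v>0\}}$, and choose $i$ with $|v_i|\leq1/\sqrt2$.
Each lattice line in direction $\be_i$ meets $V_n$ in a segment of at most $Cn$ sites, whose ends lie in $\partial V_n$.
We have $u=u_0$ on such a segment unless it contains a cut edge or meets the slab $\{|y\cdot v|\leq1\}$.
Hence $u\neq u_0$ at no more than $C(C_0+1)n^d$ sites, whatever the value of $L$.

For $|s|\leq(L-1)n$, let $\Gamma_s:=\lfloor sv/N\rfloor+\{0,\dots,m-1\}^d$.
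For large $n$, the boxes $Nz+\Lambda_{4N}$ with $z\in\Gamma_s$ lie within distance $n/3$ of $sv$, so the sites of $\Gamma_s$ are interior.
The values $s=n,2n,\dots,(L-1)n$ correspond to disjoint cubes in $\{y\cdot v>0\}$, each of volume $(mN)^d\geq(n/8d)^d$.
If $L$ is large in terms of $d$ and $C_0$, the average of $u$ is at least $9/10$ on one of them.
The average of $U$ over that $\Gamma_s$ is then at least $4/5$.
In the same way, it is at most $1/5$ for some negative $s$.
As $s$ varies continuously, this average has jumps of size at most $d/m$.
So it lies in $[1/4,3/4]$ for some $\Gamma:=\Gamma_s$.

\smallskip\noindent\emph{Step 2: large lattice animals.}
Let $Z$ be the set of $z\in\Gamma$ such that $z-\be_i\in\Gamma$ and $U(z)\neq U(z-\be_i)$ for some $i$.
For $z\in Z$, the average of $u$ over $Nz+\Lambda_N$ lies in $[\rho,1-\rho]$.
A set is \emph{$*$-connected} if it is connected for $\ell^\infty$-adjacency.
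Put $\ell:=(\log m)^2$.
We claim that for large $n$ the $*$-components of $Z$ of size at least $\ell/2$ contain at least $m^{d-1}/(3d)$ sites in total.

Under the uniform measure on $\Gamma$, the variance of $U$ is at least $3/16$.
By the Efron--Stein inequality, there is a coordinate direction in which the mean variance of $U$ along lines is at least $3/(16d)$.
Thus at least $m^{d-1}/(2d)$ lines of $\Gamma$ in this direction have variance at least $1/(16d)$.
On each of them, $U$ takes both values at least $m/(16d)$ times.
Call these lines \emph{mixed}.

Slice $\Gamma$ into two-dimensional squares containing this direction.
In each square, link two edges cut by $U$ if they are sides of a common unit face, and call the resulting classes \emph{contours}.
Each face has an even number of sides in any given contour.
So each contour is the set of edges cut by a $\{0,1\}$-valued function on the square, and $U$ is the sum of these functions modulo $2$, up to a constant.
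If a contour has fewer than $\ell$ edges, its function is constant outside a rectangle with sides of at most $\ell+1$ sites.
Therefore, a mixed line whose cut edges all belong to such short contours contains at least $m/(16d(\ell+1))$ cut edges.

For fixed $N$, the function $U$ cuts $O(m^{d-1})$ edges of $\Gamma$, so only $O(\ell m^{d-2})$ mixed lines are of this kind.
Every other mixed line contains an edge of a contour with at least $\ell$ edges.
The upper endpoints of the edges of such a contour form a $*$-connected subset of $Z$ of size at least $\ell/2$.
This proves the claim.

\smallskip\noindent\emph{Step 3: whiteness.}
Sites that are congruent modulo $9$ are white independently.
Hence the probability that at least half of a given set of $s$ sites are not white is at most
\[
	2^s\,\P(0\text{ is not white})^{s/(2\cdot9^d)}.
\]
There are at most $C^s$ $*$-connected sets of size $s$ containing a given site.
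Take $N$ large, using \eqref{eq:white}.
A union bound shows that, with probability tending to one as $n\to\infty$, at least half of every $*$-connected set of $\ell/2$ or more interior sites is white.
On this event, $Z$ contains at least $m^{d-1}/(6d)$ white sites.

Finally, each edge lies in at most $9^d$ boxes $Nz+\Lambda_{4N}$.
The number of interior $z$ with $\Per(u;Nz+\Lambda_{4N})>MN^{d-1}$ is thus at most
\[
	\frac{9^dC_0n^{d-1}}{MN^{d-1}}\leq\frac{m^{d-1}}{12d}.
\]
The function $u$ is balanced at all remaining white sites of $Z$.
\end{proof}

\subsection{Resampling a white box}\label{subsect:trap}
For a radius $r$, define an environment $\tau^r$ by
\[
	\tau_e^r:=
	\begin{cases}
		a&\text{if the level of $e$ is at most $r$},\\
		x&\text{if the level of $e$ lies in $(r,r+t]$},\\
		b&\text{if the level of $e$ lies in $(r+t,R]$},\\
		\tau_e&\text{otherwise}.
	\end{cases}
\]
Let $\mathcal{B}_{0,r}$ be the event that every admissible $w$ which is constant on $S_{r+k+1}$ satisfies
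\[
	\cE_{\tau^r}(w)>T_n(\tau^r)+2.
\]
This event does not depend on the capacities in $\Lambda_R$.
For an interior site $z$, define $\mathcal{B}_{z,r}$ in the same way, with the same cylinder but with levels and spheres centered at $Nz$.

\begin{prop}\label{prop:trap}
If $N$ is large enough, the following holds for every $n$.
If $z$ is a white interior site and some minimizer is balanced at $z$, then $\mathcal{B}_{z,r}$ occurs for some radius $r$.
\end{prop}
\begin{proof}
To simplify notation take $z=0$, and let $u$ be the balanced minimizer.
The constants in $O(\cdot)$ below may depend on all parameters except $N$ and $n$.

\smallskip\noindent\emph{Step 1: the core gives a saving.}
A given level lies in $(r,R]$ for at most $t+h$ radii $r$.
Since at least $N/2$ radii are light, we can choose a light $r$ for which $u$ cuts at most $2(t+h)MN^{d-2}$ edges with level in $(r,R]$.
Use the function $u^*$ of Lemma~\ref{lem:gain} as a competitor for $T_n(\tau^r)$.
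As $\tau^r_e=a\leq\tau_e$ on the levels in $(3N,r]$, we get
\begin{equation}\label{eq:saving}
	T_n(\tau^r)\leq T_n(\tau)-\delta_1N^{d-1}+O(N^{d-2}).
\end{equation}

Suppose that $\mathcal{B}_{0,r}$ fails.
Then some admissible $w$ is constant on $S_{r+k+1}$ and has $\cE_{\tau^r}(w)\leq T_n(\tau^r)+2$.
The rest of the argument is symmetric in the values $0$ and $1$, so assume that $w=0$ on $S_{r+k+1}$.
For $j\leq R$, let $I_j(w)$ be the contribution to $\cE_{\tau^r}(w)$ of the edges with an endpoint in $\Lambda_{j-1}$.
Then
\begin{equation}\label{eq:nearmin}
	I_j(w)\leq I_j(w')+2\quad\text{whenever }w'=w\text{ outside }\Lambda_{j-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: $w$ nearly vanishes on a sphere in the outer shell.}
Taking $w'=0$ on $\Lambda_{R-1}$ in \eqref{eq:nearmin} gives $I_R(w)\leq bAN^{d-1}+2$.
Let $P_j$ be the number of tangential edges of level $j$ cut by $w$.
Choose $j$ minimizing $P_j$ among the $h-1$ levels strictly between $r+t$ and $R$.
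These levels have capacity $b$, so
\begin{equation}\label{eq:Pj}
	P_j\leq\frac{AN^{d-1}+2/b}{h-1}.
\end{equation}

A \emph{column} is a set $\{y+s\be_i:r\leq s\leq j\}$ or $\{y-s\be_i:r\leq s\leq j\}$, where $y\in\Lambda_{r-1}$ and $y_i=0$.
Its \emph{outer end} is the site with $s=j$.
The columns are disjoint, and they cover $\Lambda_j\setminus\Lambda_{r-1}$ apart from $O(N^{d-2})$ exceptional sites.
Let $q$ be the number of columns whose outer end has $w=1$.

Define $w'$ to be $w$ outside $\Lambda_{j-1}$.
On each column, give $w'$ the value of $w$ at the outer end, and set $w'=0$ on the rest of $\Lambda_{j-1}$.
Consider the edges that have an endpoint in $\Lambda_{j-1}$ and touch no exceptional site.
Among them, $w'$ cuts $q$ radial edges of level $r$, at most $P_j$ tangential edges at each of the levels $r,\dots,j-1$, and nothing else.
Consequently,
\[
	I_j(w')\leq aq+(t+1)xP_j+(j-1-r-t)bP_j+O(N^{d-2}).
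\]
On the other hand, $w$ vanishes on $S_{r+k+1}$.
So in each of the $q$ columns it cuts a radial edge of capacity at least $x$.
By the choice of $j$, it also cuts at least $P_j$ tangential edges at each of the levels $r+t+1,\dots,j-1$.
Thus
\[
	I_j(w)\geq xq+(j-1-r-t)bP_j.
\]
The terms containing $b$ cancel in \eqref{eq:nearmin}, leaving $(x-a)q\leq(t+1)xP_j+O(N^{d-2})$.
Together with \eqref{eq:Pj} and \eqref{eq:param}, this yields
\begin{equation}\label{eq:q}
	Kq\leq\frac{\delta_1}{8}N^{d-1}+O(N^{d-2}).
\end{equation}

\smallskip\noindent\emph{Step 3: return to the original capacities.}
Let $w''$ equal $0$ on $\Lambda_{j-1}$ and $w$ elsewhere.
This function is admissible.
It cuts at most $q+O(N^{d-2})$ radial edges of level $j$.
By \eqref{eq:q} and the lightness of $r$, their total $\tau$-capacity is at most $\delta_1N^{d-1}/4+O(N^{d-2})$.

Every other edge cut by $w''$ is cut by $w$ and has level greater than $r+t$.
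Such an edge satisfies $\tau_e\leq\tau^r_e+(\tau_e-b)^+$ if its level is at most $R$, and $\tau_e=\tau^r_e$ otherwise.
Using lightness once more, we conclude that
\[
	T_n(\tau)\leq\cE_\tau(w'')\leq T_n(\tau^r)+2+\frac{3\delta_1}{8}N^{d-1}+O(N^{d-2}).
\]
For large $N$ this contradicts \eqref{eq:saving}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:flat}]
Fix $L$ and $N$ so that Propositions~\ref{prop:many} and \ref{prop:trap} both apply.
For all large $n$,
\[
	\sum_{z\text{ interior}}\ \sum_r\P(\mathcal{B}_{z,r})\geq\frac{m^{d-1}}{24d}.
\]
Let $\mathcal{G}_{z,r}$ be the event that every capacity in $Nz+\Lambda_R$ is within $\min\{\epsilon,(d|\Lambda_{4N}|)^{-1}\}$ of the value $a$, $x$ or $b$ prescribed for it above.
This event is independent of $\mathcal{B}_{z,r}$.
Since $a,x,b\in\supp F$, its probability is at least some $p_0>0$ that does not depend on $z$, $r$ or $n$.

On $\mathcal{G}_{z,r}$, the actual and the prescribed environments give values of $\cE$ that differ by at most $1$ for every admissible function.
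Hence, on $\mathcal{G}_{z,r}\cap\mathcal{B}_{z,r}$, no minimizer is constant on $Nz+S_{r+k+1}$.
This sphere is connected, so every minimizer cuts one of its edges.
Moreover, as $t=2k+1$, all its sites are $(x,\epsilon,k)$-flat.
A given site lies on the sphere for at most $9^dN$ pairs $(z,r)$.
Therefore,
\[
	\E[Y_n]\geq\frac{p_0\,m^{d-1}}{24d\cdot9^dN},
\]
which proves the theorem.
\end{proof}

\section{Strict inequality for the flow constant}\label{sect:strict}
We first show that suitable noise in a large cube of constant capacity improves any cutset passing through its center.

\begin{lem}\label{lem:unstable}
For $0<\eta<x/2$, there is $k\in\N$ with the following property.
Suppose that $u:\Lambda_k\to\{0,1\}$ cuts an edge incident to $0$.
Let $\kappa_e:=x+\eta$ on the edges cut by $u$, and $\kappa_e:=x-\eta$ on the other edges of $\Lambda_k$.
Then some $w:\Lambda_k\to\{0,1\}$ agrees with $u$ on $S_k$ and satisfies $\cE_\kappa(w;\Lambda_k)<\cE_\kappa(u;\Lambda_k)$.
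\end{lem}
\begin{proof}
Suppose that there is no such $w$.
By \eqref{eq:coarea}, $u$ is then also minimal among $[0,1]$-valued functions with the same values on $S_k$.
Let $\bar u(y)$ be the average of $u$ over $y+\Lambda_1$.
Telescoping gives $|\nabla\bar u(e)|\leq1/3$, so
\begin{equation}\label{eq:third}
	\kappa_e|\nabla\bar u(e)|\leq(x-\eta)|\nabla\bar u(e)|+\frac{2\eta}{3}|\nabla u(e)|.
\end{equation}

Let $3\leq s\leq k/3$ be an integer.
Let $\chi:\Z^d\to[0,1]$ equal $1$ on $\Lambda_s$, vanish outside $\Lambda_{2s-1}$, and be $1/s$-Lipschitz for the $\ell^\infty$-norm.
Put $X:=\sum_{y,i}\chi(y)|\nabla_iu(y)|$ and $P:=\Per(u;\Lambda_{3s})$.
Moving the average from $\nabla_iu$ to $\chi$ gives
\[
	\sum_{y,i}\chi(y)|\nabla_i\bar u(y)|\leq X+\frac{P}{s}.
\]
Since $|\bar u-u|(y)\leq\Per(u;y+\Lambda_1)$, we also have
\[
	\sum_{y,i}|\nabla_i\chi(y)|\,|\bar u-u|(y+\be_i)\leq\frac{CP}{s}.
\]
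Compare $u$ with $(1-\chi)u+\chi\bar u$, expanding the gradient as in \eqref{eq:leibniz}.
Minimality, \eqref{eq:third} and the last two bounds give
\[
	(x+\eta)X\leq(x-\eta)X+\frac{2\eta}{3}X+\frac{CxP}{s}.
\]
It follows that
\[
	\Per(u;\Lambda_s)\leq\frac{Cx}{\eta s}\Per(u;\Lambda_{3s}).
\]
Take $k=3^{d+1}s$ and apply this inequality $d+1$ times.
We obtain
\[
	1\leq\Per(u;\Lambda_s)\leq\Bigl(\frac{Cx}{\eta s}\Bigr)^{d+1}d\,|\Lambda_k|.
\]
The right side is $O(1/s)$, so this is impossible for large $s$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lower} we have $\nu_G\geq a_G\|\cdot\|_1$, so (a) implies (b).

Assume (b).
We first reduce to the case where $a_G=a_F$ and $F$ is useful.
If $a_G=a_F$, usefulness is exactly (b).
If $a_G<a_F$, take $0<s<1-p_c$ and set $F':=(1-s)F+sG$.
Then $G\prec F'$, $a_{F'}=a_G$ and $F'(a_{F'})\leq s$, so $F'$ is useful.
Moreover, $\nu_{F'}\leq\nu_F$ by Lemma~\ref{lem:coupling}-(1).
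We may therefore replace $F$ by $F'$.

Take $x$, $\eta$ and $H$ from Lemma~\ref{lem:coupling}-(2), and $k$ from Lemma~\ref{lem:unstable}.
Let $B$ be the number of edges in $\Lambda_k$.
There are finitely many functions $u$ in Lemma~\ref{lem:unstable}, so the improvement there is at least some $g>0$, independent of $u$.
Put $\epsilon:=\min\{\eta/2,g/(2B)\}$.
Fix a unit vector $v$, and take $L$ from Theorem~\ref{thm:flat}.

Let $u$ be a minimizer chosen as a measurable function of $\tau$.
Among the $(x,\epsilon,k)$-flat sites $y$ incident to an edge cut by $u$, select at least $Y_n/(4k+1)^d$ whose cubes $y+\Lambda_k$ are disjoint.
This selection depends only on $\tau$.
Now add the noise \eqref{eq:noise}, which acts on every edge of the selected cubes.
Because the noise is centered,
\[
	\E[\cE_{\tilde\tau}(u)\mid\tau]=T_n(\tau).
\]

Call a selected cube \emph{favorable} if $\zeta_e=1$ on its edges cut by $u$ and $\zeta_e=-1$ on its other edges.
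Given $\tau$, this has probability $2^{-B}$.
In a favorable cube, $\tilde\tau$ differs from the capacities $\kappa$ of Lemma~\ref{lem:unstable} by at most $\epsilon$ on each edge.
So we can lower $\cE_{\tilde\tau}(u)$ by at least $g-B\epsilon\geq g/2$ by changing $u$ in the interior of that cube.
These changes preserve admissibility and affect disjoint sets of edges.
Hence
\[
	\E[T_n(\tilde\tau)]\leq\E[T_n(\tau)]-\frac{g\,2^{-B}}{2(4k+1)^d}\,\E[Y_n].
\]
Divide by $n^{d-1}$ and let $n\to\infty$.
Theorem~\ref{thm:flat} and Lemma~\ref{lem:coupling} give $\nu_G(v)\leq\nu_H(v)<\nu_F(v)$.
As $\nu_F-\nu_G$ is continuous and homogeneous, (a) follows by compactness of the unit sphere.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:wulff}]
By \eqref{eq:lower} with $a=a_G$ and Proposition~\ref{prop:known}-(2), condition~(b) holds.
Since $\nu_F$ is bounded by a multiple of $\|\cdot\|_1$, statement~(a) gives $\nu_G\leq(1-c)\nu_F$ for some $c\in(0,1)$.
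The inclusion of the Wulff crystals is then immediate from their definition.
\end{proof}

\section{Discussion on laws that are not useful}\label{sect:discussion}
For $a_F=0$, the law $F$ fails to be useful exactly when $F(0)\geq1-p_c$.
The next proposition shows that usefulness can also fail when $a_F>0$, in every dimension, so condition~(b) is a genuine restriction.
The surface in its proof is a version of the one constructed by Grimmett and Holroyd~\cite{GH}.

\begin{prop}\label{prop:frozen}
If $1-F(a_F)<(2d)^{-2}$, then $\nu_F(v)=a_F\|v\|_1$ for $v=(1,\dots,1)/\sqrt d$.
Consequently, $\nu_G(v)=\nu_F(v)$ whenever $G\prec F$ and $a_G=a_F$.
\end{prop}
\begin{proof}
Allow every step $y\to y-\be_i$, and allow the step $y\to y+\be_i$ when $\tau_i(y)>a_F$.
Let $D$ be the set of sites reachable from $\{y\cdot v\leq0\}$, and set $u:=1-\1{D}$.
Then $u$ cuts only edges of capacity $a_F$, and at most one on each lattice line.

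Suppose that $s:=\sum_iy_i>0$.
A self-avoiding path from $\{y\cdot v\leq0\}$ to $y$ has some length $\ell\geq s$ and at least $\ell/2$ upward steps.
Hence
\[
	\P(y\in D)\leq\sum_{\ell\geq s}\bigl(2d\sqrt{1-F(a_F)}\bigr)^\ell,
\]
which decays exponentially in $s$.
The expected size of $D\cap\partial^+V_n$ is therefore $O(n^{d-2})$.

We make $u$ admissible by setting it to $1$ on $D\cap\partial^+V_n$.
Since $D$ depends only on the indicators $\1{\{\tau_e>a_F\}}$, this has expected cost $O(n^{d-2})$.
Before this correction, a lattice segment of $V_n$ contains a cut edge only if it meets the hyperplane $v^\perp$ or has an end in $D\cap\partial^+V_n$.
There are $(\|v\|_1+o(1))n^{d-1}$ segments of the first kind.
Thus $\nu_F(v)\leq a_F\|v\|_1$.
Both assertions now follow from \eqref{eq:lower} and Lemma~\ref{lem:coupling}-(1).
\end{proof}

Theorem~\ref{thm:main} decides when the inequality is strict in all directions simultaneously.
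If $F$ is not useful and $a_G=a_F>0$, one may still expect strict inequality in each individual direction with $\nu_F(v)>a_F\|v\|_1$, as Marchand~\cite{Mar} proved in the plane.
We have not proved this for $d\geq3$, since Lemma~\ref{lem:gain} uses condition~(b) in all directions.

\begin{thebibliography}{99}
\bibitem{AFP}
L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{AV}
E.~D.~Andjel and M.~E.~Vares,
First passage percolation and escape strategies,
\emph{Random Structures Algorithms} \textbf{47} (2015).

\bibitem{vdBK}
J.~van den Berg and H.~Kesten,
Inequalities for the time constant in first-passage percolation,
\emph{Ann. Appl. Probab.} \textbf{3} (1993), 56--80.

\bibitem{BP}
A.~Braides and A.~Piatnitski,
Homogenization of surface and length energies for spin systems,
\emph{J. Funct. Anal.} \textbf{264} (2013).

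\bibitem{CT11}
R.~Cerf and M.~Th\'eret,
Law of large numbers for the maximal flow through a domain of $\R^d$ in first passage percolation,
\emph{Trans. Amer. Math. Soc.} \textbf{363} (2011).

\bibitem{CT14}
R.~Cerf and M.~Th\'eret,
Maximal stream and minimal cutset for first passage percolation through a domain of $\R^d$,
\emph{Ann. Probab.} \textbf{42} (2014).

\bibitem{ChT}
A.~Chambolle and G.~Thouroude,
Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem,
\emph{Netw. Heterog. Media} \textbf{4} (2009).

\bibitem{CC}
J.~T.~Chayes and L.~Chayes,
Bulk transport properties and exponent inequalities for random resistor and flow networks,
\emph{Comm. Math. Phys.} \textbf{105} (1986).

\bibitem{Gor}
C.~Gorski,
Strict monotonicity for first passage percolation on graphs of polynomial growth and quasi-trees,
\emph{Ann. Probab.} \textbf{52} (2024).

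\bibitem{GH}
G.~R.~Grimmett and A.~E.~Holroyd,
Plaquettes, spheres, and entanglement,
\emph{Electron. J. Probab.} \textbf{15} (2010).

\bibitem{Jac}
A.~Jacquet,
Geodesics in first-passage percolation cross any pattern,
\emph{Electron. J. Probab.} \textbf{28} (2023).

\bibitem{Kes}
H.~Kesten,
Surfaces with minimal random weights and maximal flows: a higher dimensional version of first-passage percolation,
\emph{Illinois J. Math.} \textbf{31} (1987), 99--166.

\bibitem{Kub}
N.~Kubota,
Strict comparison for the Lyapunov exponents of the simple random walk in random potentials,
arXiv preprint, October 2020.

\bibitem{Mar}
R.~Marchand,
Strict inequalities for the time constant in first passage percolation,
\emph{Ann. Appl. Probab.} \textbf{12} (2002), 1001--1038.

\bibitem{RT10}
R.~Rossignol and M.~Th\'eret,
Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation,
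\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{46} (2010), 1093--1131.

\bibitem{RT18}
R.~Rossignol and M.~Th\'eret,
Existence and continuity of the flow constant in first passage percolation,
\emph{Electron. J. Probab.} \textbf{23} (2018).

\bibitem{Wou}
M.~Wouts,
Surface tension in the dilute Ising model. The Wulff construction,
\emph{Comm. Math. Phys.} \textbf{289} (2009).

\bibitem{Zha00}
Y.~Zhang,
Critical behavior for maximal flows on the cubic lattice,
\emph{J. Stat. Phys.} \textbf{98} (2000), 799--811.

\bibitem{Zha18}
Y.~Zhang,
Limit theorems for maximum flows on a lattice,
\emph{Probab. Theory Related Fields} \textbf{171} (2018), 149--202.
\end{thebibliography}

\end{document}
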